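\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\rS}{\mathsf{S}}
\newcommand{\tr}{{}^{t}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sExt}{\mathcal{E}\!xt}
\newcommand{\para}[2]{\vskip0.4cm\noindent{\bf (#1)} {\it #2}:}

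\begin{document}

\title[Double quintic symmetroids and a second Calabi-Yau threefold]
{Double quintic symmetroids and a second Calabi-Yau threefold with the same invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From the mirror family of a Reye congruence, Hosono and Takagi predicted a
Calabi-Yau threefold with $H^3=10$, $c_2.H=40$, $h^{1,1}=1$, $h^{2,1}=26$, and
realized it as a double quintic symmetroid. We construct a second,
topologically different, threefold with these invariants. It is the
normalization of a decic in $\mP^4$ which is quadruple along an elliptic
quintic. We then prove that the threefolds with these invariants and with
$|H|$ base point free form exactly two deformation classes.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

The singular members of a four dimensional linear system $P$ of quadrics in
$\mP^4$ form a quintic symmetroid. The two families of planes on a quadric of
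rank four define a double cover $Y$ of this quintic, called the double quintic
symmetroid. Hosono and Takagi met $Y$ in their study of the Reye congruence $X$
of $P$. At the second large complex structure limit of the mirror family of $X$
they found the invariants
\begin{equation}\label{eq:inv}
H^3=10,\quad c_2.H=40,\quad e=-50,\quad h^{1,1}=1,\quad h^{2,1}=26,
\end{equation}
and conjectured that they belong to a Calabi-Yau threefold with ample generator
$H$ (\cite[Conjecture 1]{HT1}, see also \cite{ES}). Their main theorem
\cite[Theorem 3.14]{HT1} says that $Y$ is such a threefold when $P$ is
{\it regular}. This means that $P$ has no base point, and that any line in the
vertex of a member of $P$ lies on exactly a pencil of members.

It has since been proved that $Y$ is simply connected and derived equivalent to
$X$ \cite{HT2,Re}, and that $\Br(Y)\neq0$ \cite{HT2,Ad}. See \cite{KRS} for the
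present list of such pairs of Picard number one. These results concern $Y$
itself. We know of no earlier result on the converse question, whether $Y$ is
the only solution of (\ref{eq:inv}).

In Section 2 we show that it is not. Starting from an elliptic normal quintic
and a point of order two, we construct a simply connected Calabi-Yau threefold
$Y'$ which satisfies (\ref{eq:inv}) and has torsion free homology. The
construction imitates the classical Halphen pencils of plane sextics, with the
secant variety of the quintic in place of the plane cubic. The same secant
variety was used in \cite{Za} to degenerate quintic threefolds.

In Section 3 we classify the solutions of (\ref{eq:inv}) for which $|H|$ is base
point free. Either $|H|$ has degree two and the threefold is a double quintic
symmetroid, or $|H|$ is birational and the threefold is a deformation of $Y'$.
We start from the symmetric resolutions and the ring condition of Catanese
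\cite{Ca1,Ca2} (see also \cite{MP}). For surfaces with $p_g=4$ and $K^2=10$,
the corresponding two kinds of canonical maps occur in \cite{Ca1} and
\cite{Ci}. The main new step is a formula for the Euler number in terms of the
scheme of quadruple points, valid without any genericity assumption.

In the last section we deduce that, among these threefolds, the double quintic
symmetroids are characterized by their Brauer group, and also by their derived
category.

Our main results are Theorem \ref{thm:exist} and Theorem \ref{thm:class}. The
first is unconditional. In the second we have not been able to remove the
hypothesis that $|H|$ is base point free.

Throughout, a Calabi-Yau threefold is a smooth complex projective threefold with
trivial canonical bundle and $h^1(\sO)=0$. On a variety mapping to $\mP^4$, the
pull-back of the hyperplane class is denoted by $H$.

\section{{\bf Elliptic quintics and the second threefold}}

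\para{2-1}{The secant variety}
Let $E\subset\mP^4$ be a smooth elliptic normal quintic and $L=\sO_E(1)$. We use
the following classical facts (\cite[\S1]{Ber}, \cite[\S2]{ADHPR}, \cite{Za}).
The ideal of $E$ is generated by five quadrics. Its secant variety is a quintic
$\{s=0\}$ of multiplicity three along $E$. Let $B\to\mP^4$ be the blow-up of
$E$, with exceptional divisor $\Pi=\bigcup_{p\in E}\Pi_p$,
$\Pi_p\cong\mP^2$. The strict transform $S\sim5H-3\Pi$ of $\{s=0\}$ is the
$\mP^1$-bundle of secant lines over $\Sym^2E$. It meets $\Pi$ transversally in
$E\times E$, and $C_p=\{p\}\times E$ is embedded in $\Pi_p$ as a cubic by
$L(-2p)$.

The class $H'=2H-\Pi$ is nef, is trivial on the secant lines, and restricts to
$(L\boxtimes L)(-2\Delta)$ on $E\times E$. Hence $-K_B=S+\Pi=H+2H'$ is ample. We
also have $H.\Pi^3=5$ and $\Pi^4=25$.

Fix a translation $\tau$ of order two, with quotient $\pi\colon E\to E'$. The
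line bundle $\eta=\tau^*L\otimes L^{-1}$ has order two. We also write $\eta$ for
its pull-back to $S$ by the sum map, and for the unique extension of this
pull-back to a $2$-torsion bundle on the scheme $2S$.

Embed $E'$ as an elliptic quintic by $L'=\Nm L$, and let $\sK$ be the five
dimensional space of quadrics containing $E'$. Restricted to the secant lines of
$E'$, these quadrics give sections, without common zero, of a line bundle on
$\Sym^2E'$. Since $\pi^*L'=L^2\otimes\eta$, this bundle pulls back to
$(L^2\eta\boxtimes L^2\eta)(-4\Delta)$ on $E\times E$. The map
$\Pic\Sym^2E\to\Pic(E\times E)$ is injective, so we obtain a base point free
subspace
\[
\sK\subset H^0(S,\eta(2H')).
\]
The restriction $\kappa_p$ of $\kappa\in\sK$ to $C_p$ is the pull-back of the
section of $L'(-2\pi(p))=\Nm(L(-2p))$ given by the tangent hyperplane of
$\kappa$ at $\pi(p)$. Every section arises in this way. The kernels $\sK_p$ of
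$\kappa\mapsto\kappa_p$ are the fibers of $\pi^*\sK'$, where
\begin{equation}\label{eq:K}
\sK'=\ker\big(\sK\otimes\sO_{E'}\to N^*_{E'}(2)\big),\qquad \det\sK'=L'^{-1}.
\end{equation}

We identify $\delta\in|L(-2p)|$ with a line in $\Pi_p$, and say that $\delta$
{\it belongs to} $\kappa$ if $\delta+\tau\delta$ is the divisor of $\kappa_p$.
The map $\delta\mapsto\pi(\delta)$ onto $|L'(-2\pi(p))|$ is finite of degree
four. For general $\kappa$ the four lines belonging to $\kappa$ have the form
\[
a+b+c,\quad a+\tau b+\tau c,\quad \tau a+b+\tau c,\quad \tau a+\tau b+c .
\]
They form a complete quadrilateral whose six vertices are the zeros of
$\kappa_p$.

\para{2-2}{A symmetric matrix of octics}
These quadrilaterals allow us to extend $\kappa$ off $S$.

\begin{proposition}\label{prop:Phi}
Each $\kappa\in\sK$ extends uniquely to
$\tilde\kappa\in H^0(2S,\eta(2H'))$. There is a unique symmetric bilinear map
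$\Phi\colon\sK\times\sK\to H^0(B,8H-4\Pi)$ with
$\Phi(\kappa,\kappa')|_{2S}=\tilde\kappa\tilde\kappa'$. If $\kappa\notin\sK_p$,
the quartic $\Phi(\kappa,\kappa)|_{\Pi_p}$ is supported on the union of the
lines belonging to $\kappa$.
\end{proposition}

\begin{proof}
Since $2H'-S=\Pi-H$, the extensions of $\kappa$ and their obstruction are
governed by $H^i(S,\eta(\Pi-H))$, $i=0,1$. The bundle $\eta(-H)$ has degree $-1$
on the secant lines, so it is acyclic, and we may restrict to $E\times E$. There
$\eta(\Pi-H)$ has degree $-3$ on each $C_p$. Thus $H^0=0$, and $H^1$ is the space
of sections of the vector bundle on $E$ with fibers $H^1(C_p,\eta(\Pi-H))$. It
therefore suffices to extend $\kappa_p$ to $2C_p\subset\Pi_p$ for general
$\kappa$ and $p$.

Let $q$ be the equation of the quadrilateral, scaled so that
$q|_{C_p}=\kappa_p^2$. Locally let $\sigma$ be an equation of $C_p$ and $k$ a
lift of $\kappa_p$, and write $q=k^2+\sigma h$. The zeros of $\kappa_p$ are
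simple and $q$ is singular at them, so $h\equiv km$ modulo $\sigma$ for some
$m$. Then $k+\sigma m/2$ is the unique square root of $q$ modulo $\sigma^2$ which
lifts $\kappa_p$. These roots glue to the required extension.

Next, $H^i(B,4H'-2S)=H^i(B,2\Pi-2H)=H^i(\mP^4,\sO(-2))=0$ for all $i$. This gives
$\Phi$. A plane quartic is determined by its restriction to $2C_p$, so
$\Phi(\kappa,\kappa)|_{\Pi_p}=q$ for general $\kappa$. The last assertion follows
by continuity.
\end{proof}

We regard $\Phi$ as a symmetric $5\times5$ matrix of octics on $\mP^4$. It has
rank one modulo $s^2$, so its $r\times r$ minors are divisible by $s^{2r-2}$. The
quotients have degree $10-2r$.

\begin{proposition}\label{prop:det}
$\det\Phi$ is a non-zero constant multiple of $s^8$.
\end{proposition}

\begin{proof}
At a general point $x\in\Pi_p$, the form $\Phi(x)$ is a quadratic form on
$\sK/\sK_p$. Its zero locus is the image of the pencil of lines through $x$, so
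it is irreducible, and the rank is one or three. Rank one would make all the
quadrilaterals equal to a fixed form times a square, which is false. Hence
$\Phi(x)$ has rank three and kernel $\sK_p$.

Suppose that the generic rank $r$ of $\Phi$ is $3$ or $4$. Then
$\wedge^r\Phi/s^{2r-2}$ is a symmetric matrix of rank one. It equals
$h\,k\,\tr k$, where $h$ is a form and $k$, the Pl\"ucker vector of $\ker\Phi$,
consists of forms of degree $d\leq5-r$.

Let $r=3$. Both $\wedge^3\Phi$ and $s^4$ vanish to order exactly $12$ along $E$.
So $k|_E$ is a non-zero section of
$\pi^*\det\sK'\otimes L^d=\eta\otimes L^{d-2}$. This is impossible for $d\le2$.

Let $r=4$. We may assume $d=1$, and then $k|_E$ is a non-zero section of
$\pi^*\sK'\otimes L$. By (\ref{eq:K}), $k\wedge\tau^*k$ is a
$\tau$-anti-invariant section of $\pi^*(\det\sK'\otimes\Nm L)=\pi^*\sO_{E'}$,
hence is zero. Thus $[k]\colon E\to\mP(\sK)$ factors through a map from $E'$ of
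degree at most two, whose image is a point or a line. The quadric attached to
$p'\in E'$ is singular at $p'$. For general $p',p''$ the two attached quadrics
span the image. So every quadric $\kappa$ in the image satisfies
$\kappa(p',p'')=0$ for all $p',p''$, which is absurd.
\end{proof}

\para{2-3}{A pencil of decics}
Let $y_0,\dots,y_4$ be the coordinates of $\mP^4$. Choose a general basis
$\kappa_0,\dots,\kappa_4$ of $\sK$ and put $v=\sum y_i\kappa_i$. We study the
decics
\begin{equation}\label{eq:pencil}
\Phi(v,v)=\lambda s^2\qquad(\lambda\in\mC).
\end{equation}
On $S$, $v$ is a general member of a base point free subspace of
$H^0(\eta(-K_B))$. Hence its zero locus $\Gamma\subset S$ and the curve
$\Lambda=\Gamma\cap\Pi$ are smooth and connected.

Let $\tilde B\to B$ be the blow-up of $\Gamma$, with exceptional divisor $G$. The
strict transform $\tilde S$ is isomorphic to $S$, and $\tilde\Pi$ is the blow-up
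of $\Pi$ along $\Lambda$. Put $D=\tilde S+\tilde\Pi\in|-K_{\tilde B}|$. Since
$\Phi(v,v)=\tilde v^2$ on $2S$, the form $\Phi(v,v)$ gives a section of
$\sO(2D)$ with no zero on $\tilde S$. So (\ref{eq:pencil}) becomes a pencil in
$|2D|$ which contains $2D$. Its base locus is supported on the divisor
$Q\subset\tilde\Pi$ cut out by this section.

\begin{lemma}\label{lem:Q}
$Q$ is a $\mP^1$-bundle over a smooth connected curve $\Theta$, and its fibers
map isomorphically to lines in the planes $\Pi_p$.
\end{lemma}

\begin{proof}
By generality $v(p)\notin\sK_p$ for all $p\in E$. Let $\Theta$ be the scheme of
pairs $(p,\delta)$ such that $\delta$ belongs to $v(p)$. In the $\mP^2$-bundle of
all pairs $(p,\delta)$, it is the zero locus of a general member of a space of
sections generating a rank two bundle. So it is a smooth curve, of degree four
over $E$. The monodromy is transitive on the six vertices of the quadrilateral
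because $\Lambda$ is connected. It is then transitive on the four lines, so
$\Theta$ is connected.

Let $Q^\nu\to\Theta$ be the family of the lines $\delta$. It maps finitely onto
the reduced surface $\bar Q\subset\Pi$ defined by $\Phi(v,v)$. Distinct points of
$\Theta$ give distinct lines, and a non-zero tangent vector to $\Theta$ moves its
line. Hence $Q^\nu\to\bar Q$ is an isomorphism near the general point of
{\it every} line.

Each fiber of $G\to\Gamma$ meets $\tilde S$ while $Q$ does not, so $Q\to\bar Q$
is finite and birational. The surface $Q$ is smooth at the general point of every
line. It is also smooth over a general $p\in E$, where its fiber consists of four
disjoint lines. Being a divisor in a smooth threefold, $Q$ is therefore normal,
and $Q=Q^\nu$.
\end{proof}

Let $\hat Y$ be a general member of the pencil. It meets $\tilde\Pi$ in the
smooth scheme $Q$, so it is smooth along $Q$. It is smooth elsewhere by Bertini's
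theorem. We have $K_{\hat Y}=D|_{\hat Y}=Q$, and $Q$ has degree $-1$ on the fibers
of $Q\to\Theta$. By the Fujiki-Nakano criterion \cite{FN}, $\hat Y$ is the blow-up
of a compact complex manifold $Y'$ along $\Theta$, and $K_{Y'}$ is trivial.

The surface $Q$ is all of $\hat Y$ that lies over $E$, and $\hat Y$ contains no
fiber of $G$. So the induced map $Y'\to\mP^4$ is finite. Thus $Y'$ is projective,
and it is the normalization of the decic (\ref{eq:pencil}).

\begin{proposition}\label{prop:num}
On $Y'$ we have $H^3=10$, $c_2.H=40$ and $e(Y')=-50$.
\end{proposition}

\begin{proof}
The degree is $H^3.2D=10$. By Serre duality on $\tilde B$,
\[
\chi(\tilde B,H-2D)=\chi(\tilde B,D-H)=\chi(B,\Pi-H)+\chi(S,\eta(-H))=0 .
\]
Hence $\chi(Y',H)=5$, and Riemann-Roch gives $c_2.H=40$.

Since $K_{Y'}$ is trivial, $e(\Theta)=Q^3=2(5H-2\Pi).\Pi^3=-50$, so $e(Q)=-100$.
The curve $\Lambda\subset E\times E$ is numerically
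$(L^3\boxtimes L^2)(-4\Delta)$, of square $100$. So
$e(\tilde\Pi)=e(\Lambda)=-100$. Also $e(S)=e(E\times E)=0$.

Now let $\hat Y$ degenerate to $2D$. The local Milnor fiber has Euler number $0$
along $\tilde S\cap\tilde\Pi$, $1$ along $Q$, and $2$ at the other points of $D$.
Therefore
\[
e(\hat Y)=2e(S)+2\big(e(\tilde\Pi)-e(Q)\big)+e(Q)=-100,
\]
and $e(Y')=e(\hat Y)-e(\Theta)=-50$.
\end{proof}

\para{2-4}{Topology of $Y'$}
Put $W=\tilde B\setminus D$. The function $\psi=\Phi(v,v)/s^2$ is regular on $W$,
and its general fiber is $Y'\setminus\Theta$.

\begin{lemma}\label{lem:crit}
$\psi$ has finitely many critical points.
\end{lemma}

\begin{proof}
The section $v$ of $\sK\otimes\sO(1)$ vanishes nowhere, and its $1$-jet at a
given point varies freely with the $\kappa_i$. Where $s\neq0$, the form $\Phi$ is
non-degenerate by Proposition \ref{prop:det}. So $d\psi=0$ at a given point
imposes four conditions on $v$. A general $v$ thus has finitely many critical
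points in $\mP^4\setminus\{s=0\}$.

Near a point of $S\setminus\Pi$, completing the square gives a frame in which
$v=(v_0,v')$ and $\Phi(v,v)=v_0^2+s^2\Phi'(v',v')$. Here $\Phi'$ is
non-degenerate, again by Proposition \ref{prop:det}. Then $W$ is given by
$v_0=sz$, and $\psi=z^2+\Phi'(v',v')$. A critical point on $G$ has $s=v_0=z=0$
and $d\Phi'(v',v')\wedge dv_0=0$. At a given point of $S$ this imposes $1+3$
conditions on $v$, since $v'\neq0$ and $dv_0\neq0$. As $\dim S=3$, a general $v$
has no critical point on $G$.
\end{proof}

\begin{proposition}\label{prop:top}
$Y'$ is connected and simply connected, and $H_2(Y',\mZ)\cong\mZ$.
\end{proposition}

\begin{proof}
The pencil compactifies $\psi$ to a proper map to $\mC$. This map is smooth along
the boundary $Q\times\mC$, which is itself smooth over $\mC$. By Lemma
\ref{lem:crit}, $W$ is obtained up to homotopy from $Y'\setminus\Theta$ by
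attaching $4$-cells. Removing $\Theta$ changes neither $\pi_0$, $\pi_1$ nor
$H_2$. So we may compute with $W$.

The group $\pi_1(W)$ is a quotient of $\pi_1(\mP^4\setminus\{s=0\})$, which is
normally generated by a meridian. The meridian bounds a disc in $W$ transversal
to $G$. Hence $\pi_1(W)=1$.

By duality we have an exact sequence with integer coefficients
\[
H^5(\tilde B)\to H^5(D)\to H_2(W)\to H_2(\tilde B)=\mZ^3\to H^6(D)=\mZ^2\to0 .
\]
A fiber of $G$ over $\Lambda$ meets $\tilde S\cap\tilde\Pi$ once, so
$H^4(\tilde\Pi)\to H^4(\tilde S\cap\tilde\Pi)$ is onto. By Mayer-Vietoris,
$H^5(D)=H^5(\tilde S)\oplus H^5(\tilde\Pi)=H_1(S)\oplus H_1(E)$. The group
$H^5(B)$ maps onto $H^5(\Pi)=H^5(\tilde\Pi)$. The $3$-cycle in $G$ over a loop in
$\Gamma\setminus\Lambda$ misses $\tilde\Pi$ and meets $\tilde S$ in that loop.
Such loops generate $H_1(S)$, because $\Gamma\to\Sym^2E$ is birational. So the
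first arrow is onto, and $H_2(W)\cong\mZ$.
\end{proof}

Propositions \ref{prop:num} and \ref{prop:top} together give:

\begin{theorem}\label{thm:exist}
The normalization $Y'$ of a general decic {\rm(\ref{eq:pencil})} is a simply
connected Calabi-Yau threefold with the invariants {\rm(\ref{eq:inv})} and with
torsion free homology. The system $|H|$ is base point free and birational.
\end{theorem}

\section{{\bf Symmetric resolutions and the classification}}

In this section $Z$ is a Calabi-Yau threefold of Picard number one, and $H$ is an
ample divisor with $H^3=10$ and $c_2.H=40$ such that $|H|$ is base point free. As
$10$ is cube free, every divisor is numerically an integral multiple of $H$. We do
not yet fix the Euler number, and we put
\[
n=25+\tfrac12e(Z).
\]

\para{3-1}{The map to $\mP^4$}
We have $\chi(m):=\chi(\sO_Z(mH))=(5m^3+10m)/3$. So $|H|$ defines a finite map
$\varphi\colon Z\to\mP^4$. The ring $R=\bigoplus_mH^0(mH)$ is Gorenstein and
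finite over $\rS=\mC[y_0,\dots,y_4]$. Its Hilbert series is $h(t)/(1-t)^4$ with
$h=1+t+6t^2+t^3+t^4$. We use the same letter for a graded module and its sheaf,
and write $A^\sharp$ for the adjugate of a matrix $A$.

We shall use the following theorem (\cite{Ca1}, \cite[Theorem B]{Be}). Suppose
that an arithmetically Cohen-Macaulay (ACM) torsion free sheaf on an integral
hypersurface is symmetrically self-dual up to a twist. Then its minimal free
resolution is given by a symmetric matrix.

\begin{lemma}\label{lem:deg}
$\varphi$ is either of degree two onto a quintic, or birational onto a decic.
\end{lemma}

\begin{proof}
We must exclude that the image is a quadric. A singular quadric has a hyperplane
section which is a sum of two planes, whereas $H$ is not a sum of two non-zero
effective divisors. Over a smooth quadric, $R$ would be a sum of free and spinor
modules \cite{Kn}. These contribute $t^j(1+t)$ and $4t^j$ to $h$, but $h(-1)=6$
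is not divisible by $4$.
\end{proof}

\begin{proposition}\label{prop:double}
If $\deg\varphi=2$, then $Z$ is the double quintic symmetroid of a regular
system.
\end{proposition}

\begin{proof}
A general curve section of $Z$ has genus $11$ and $h^0(H)=3$. Its quotient by the
covering involution carries a line bundle of degree $5$ with at most three
sections, so it has genus $\gamma\geq3$. If the ramification divisor of the
involution is numerically $kH$, then $20=4(\gamma-1)+10k$. Hence $k=0$ and
$\gamma=6$. So the quintic $\{a=0\}$ is normal, and $\varphi$ is \'etale in
codimension one.

Thus $R=\rS/(a)\oplus R^-$, where $R^-$ is Cohen-Macaulay, is symmetrically
self-dual, and contributes $5t^2$ to $h$. It follows that $R^-$ has generators
$w_1,\dots,w_5$ with relations $Aw=0$, where $A$ is a symmetric matrix of linear
forms with determinant $a$. The matrices $w\,\tr w$ and $A^\sharp$ are
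proportional, and neither vanishes on a divisor. So $w\,\tr w=A^\sharp$ after
scaling. This is the double cover of \cite[(3-5)]{HT1} for the system $P$ given
by $A$.

Near a point where $A$ has corank $c$, we may replace $A$ by a $c\times c$ matrix
vanishing at the point. If $c\geq3$, the equations have no linear terms, and $Z$
is singular. If $c=1,2$, smoothness means that the $c(c+1)/2$ entries have
independent differentials. In other words, $P$ restricts onto all quadratic forms
on $\ker A$. For $c=2$ this is the second condition of regularity. It also shows
that no base point of $P$ is a singular point of a member. But the gradients of
the members at a base point span at most four dimensions, so some member would be
singular there. Hence $P$ has no base point.
\end{proof}

\para{3-2}{The ring condition}
From here to the end of (3-5), $\varphi$ is birational. The minimal resolution of
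$R$ is symmetric, with a relation of degree $5-d$ for each generator of degree
$d$. There is no relation of degree at most two. So $R$ is generated by $1$ and
five elements $w_i$ of degree two, with the matrix of relations
\[
M=\begin{pmatrix}f&\tr g\\ g&A\end{pmatrix},\qquad
\deg f=5,\quad\deg g_i=3,\quad\deg A_{ij}=1 .
\]
Here $\det M$ is the irreducible equation of $\varphi(Z)$. Adding quadrics to the
$w_i$ changes $g$ by an arbitrary element of the image of $A$.

We put $a=\det A$ and $\sF=\coker(A\colon\sO(-1)^5\to\sO^5)$. Let $I$ and $J$ be
the ideals of $4\times4$ and $3\times3$ minors of $A$, and let $C=V(I)$.

Over $R$, the kernel of $M$ has rank one and contains $(1,w)$. Hence
$M^\sharp=a\,(1,w)\,\tr(1,w)$ in $R$, and $a\neq0$ in $R$. Define rational
functions and a module
\[
x=-A^{-1}g,\qquad u=f+\tr g\,x=\det M/a,\qquad R'=\rS+\textstyle\sum\rS x_i .
\]
The ideal $aR'$ of maximal minors of $(g\;A)$ contains the coprime forms $a$ and
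$\det M$. By the Hilbert-Burch theorem it is unmixed of height two, and the only
relations in $R'$ are $g+Ax=0$. Thus $R=R'/\rS u$ and $R'/\rS=\sF(-2)$.

Write $w_iw_j=p_{ij}+\sum_kq_{ij}^kw_k$ in $R$, symmetrically in $i,j$. After
multiplication by $a$, this is a relation of degree $9$ among the entries of
$M^\sharp$. It therefore holds in $\rS$. The lower right block of $M^\sharp$ is
$a\,x\,\tr x+uA^\sharp$, so we obtain Catanese's ring condition in the form
\begin{equation}\label{eq:ring}
m_{ij}:=x_ix_j+u(A^{-1})_{ij}=p_{ij}+\textstyle\sum_kq_{ij}^kx_k\in R' .
\end{equation}
Multiply by $A$ and compare with the relations of $R'$. With $p_j=(p_{ij})_i$,
$q_j=(q_{ij}^k)_{i,k}$ and the standard basis $e_j$, we find matrices $r_j$ over
$\rS$ such that
\begin{equation}\label{eq:syz}
Aq_j+g\,\tr e_j-e_j\,\tr g=r_jA,\qquad Ap_j-fe_j=r_jg .
\end{equation}

\begin{lemma}\label{lem:id}
\begin{enumerate}[{\rm(1)}]
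\item $A^\sharp_{ij}x_k-A^\sharp_{jk}x_i\in I$.
\item $Ju\subset IR'$.
\item At a point where $A$ has corank $c\geq2$, $g$ lies in the image of $A$ and
the fiber of $\varphi$ has length $c+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), multiply the first equation of (\ref{eq:syz}) by $A^\sharp$ on the left
and by $A^{-1}$ on the right.

For (2), consider the element
$A^\sharp_{ij}m_{kl}+A^\sharp_{kl}m_{ij}-A^\sharp_{il}m_{kj}-A^\sharp_{kj}m_{il}$
of $IR'$. It equals
\[
2u\,\frac{A^\sharp_{ij}A^\sharp_{kl}-A^\sharp_{il}A^\sharp_{kj}}{a}
+x_k(A^\sharp_{ij}x_l-A^\sharp_{il}x_j)+x_i(A^\sharp_{kl}x_j-A^\sharp_{kj}x_l).
\]
The last two terms lie in $IR'$ by (1). By Jacobi's identity the fraction is, up
to sign, an arbitrary $3\times3$ minor of $A$.

For (3), take $z,z'\in\ker A$. Then (\ref{eq:syz}) gives
$(\tr g z)z'=(\tr g z')z$, so $\tr gz=0$. After changing $w$ we may assume that
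$g=0$ at the point. The second equation of (\ref{eq:syz}) then gives $f=0$ there.
So $M$ has corank $c+1$.
\end{proof}

\begin{lemma}\label{lem:C}
$C$ is a curve.
\end{lemma}

\begin{proof}
The codimension of $C$ is at most three. Suppose that $C$ contains an irreducible
surface of degree $d$, along which $A$ has generic corank $c$. The divisorial
part of its scheme-theoretic preimage is numerically $kH$, with $10k=(c+1)d$. The
quintic $a$ vanishes to order at least $c$ along the surface and is non-zero on
$Z$, so $ck\leq5$. The only solution with $2\le c\le5$ is $c=4$, $d=2$.

In that case the $3\times3$ minors vanish doubly along a quadric surface, hence
on the hyperplane it spans. This is impossible, as $C\subset\varphi(Z)$ by Lemma
\ref{lem:id}(3).
\end{proof}

By J\'ozefiak's theorem \cite{Jo}, $I$ now has the minimal resolution
\begin{equation}\label{eq:joz}
0\to\rS(-6)^{10}\to\rS(-5)^{24}\to\rS(-4)^{15}\to I\to0 .
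\end{equation}
Thus $C$ is ACM of degree $20$, and dualizing gives
$\omega_C\cong(\wedge^2\sF)(1)$. The local form of the same theorem shows that
$I$ needs exactly $c(c+1)/2$ generators at a point of corank $c$. The sheaf $\sF$
is invertible on the scheme $\{a=0\}\setminus C$, so its endomorphisms are
scalars.

\para{3-3}{A formula for the Euler number}
Let $\Sigma\subset\mP^4$ be defined by the ideal $I_\Sigma=\{b\mid bu\in IR'\}$.
By Lemma \ref{lem:id}(2), $\Sigma$ is a subscheme of $V(J)$. So the fibers of
$\varphi$ over $\Sigma$ have length at least four.

By Lemma \ref{lem:id}(1), the rule $e_ie_je_k\mapsto A^\sharp_{ij}x_k$ defines a
surjection $\Sym^3\sF\to(IR'/I)(6)$. It is an isomorphism outside $C$. Let $\sT$
be its kernel.

The third symmetric power of the complex $A$ is exact outside $C$, and has length
three. By the acyclicity lemma it is a resolution:
\begin{equation}\label{eq:sym}
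0\to\sO(-3)^{10}\to\sO(-2)^{50}\to\sO(-1)^{75}\to\sO^{35}\to\Sym^3\sF\to0 .
\end{equation}
In particular $(\Sym^3\sF)(-1)$ has no cohomology.

\begin{proposition}\label{prop:n}
For every $m$ we have $n=\chi(\sO_\Sigma(m))-\chi(\sT(m-1))$. In particular
\begin{equation}\label{eq:n}
n=\chi(\sO_\Sigma)+h^1(\sT(-1)).
\end{equation}
If $n\leq0$, then $H^1(\sO_\Sigma)\neq0$.
\end{proposition}

\begin{proof}
We compute the Hilbert polynomial of $IR$ in two ways.

The $w_i$ embed $Z$ in the total space $\mV$ of $\sO_{\mP^4}(2)^5$. The ideal of
$Z$ is generated by the five cubics $g+Aw$ and the quartics
$d_{ij}=w_iw_j-p_{ij}-\sum q_{ij}^kw_k$, since $f+\tr gw$ is a combination of
these by (\ref{eq:syz}). The conormal bundle $N^*_Z$ has rank six and determinant
$\sO(-15)$. So the exterior product with the five cubics is a map
$N^*_Z\to\sO_Z$.

Where $a\neq0$, the cubics define the graph $w=x$, and on this graph
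$d_{ij}=-uA^\sharp_{ij}/a$. Hence $d_{ij}$ maps to $\mu A^\sharp_{ij}$ for a
rational function $\mu\neq0$. As $\varphi^{-1}(C)$ is a curve, $\mu$ has no poles
and is constant. The Hilbert-Burch theorem now gives
\[
0\to\sO_Z(-3)^5\to N^*_Z\to I\sO_Z\to0 .
\]
In K-theory, $\Omega_\mV=5\sO(-1)+5\sO(-2)-\sO$. By Riemann-Roch,
$\chi(\Omega_Z(m))=3\chi(m)-40m-e(Z)/2$. Therefore
\begin{align*}
\chi(IR(m))&=5\chi(m-1)+5\chi(m-2)-5\chi(m-3)-4\chi(m)+40m+e(Z)/2\\
&=\chi(m)-60m+125+n .
\end{align*}

On the other hand, $0\to I_\Sigma(-5)\to IR'\to IR\to0$ is exact. So
\[
[IR]=[I]+[(\Sym^3\sF)(-6)]-[\sO(-5)]+[\sO_\Sigma(-5)]-[\sT(-6)] .
\]
Subtract the first three terms from $[R]$. By (\ref{eq:joz}) and (\ref{eq:sym}),
the difference has Hilbert series
\[
(1+3t+11t^2+20t^3+15t^4+20t^5-10t^6)/(1-t)^2,
\]
and hence Hilbert polynomial $60m-125$. This proves the first formula. Since
$H^0(\sT(-1))=0$, we get (\ref{eq:n}).

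Suppose that $n\leq0$ and $H^1(\sO_\Sigma)=0$. Then $\Sigma$ is empty and
$H^1(\sT(-1))=0$. So $u$ is a global section of $IR'(5)$, and $(IR'/I)(5)$ has no
sections. Thus $u$ is a polynomial. This contradicts the irreducibility of
$\det M=au$.
\end{proof}

Let $\sT'\supset\sT$ be the largest subsheaf of $\Sym^3\sF$ supported on $C$, so
that $\Sym^3\sF/\sT'\cong I\sF(4)$. Let $\sE$ be the quotient of
$(\wedge^3\sF)(-1)$ by its largest subsheaf of finite support. The degree of such
a sheaf means the coefficient of $m$ in its Hilbert polynomial.

\begin{lemma}\label{lem:dual}
$\sE\cong\sExt^3(\sT'(-1),\omega_{\mP^4})$. Consequently $H^1(\sE)=0$,
$H^0(I\sF(3))\cong H^0(\sE)^*$, and $\deg\Sigma=\deg\sT\leq\deg\sE$.
\end{lemma}

\begin{proof}
Dualizing (\ref{eq:sym}) gives
$\sExt^3((\Sym^3\sF)(-1),\omega)=(\wedge^3\sF)(-1)$. The sheaf $I\sF$ is pure of
dimension three, so its $\sExt^4$ vanishes and its $\sExt^3$ has finite support.
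This gives the isomorphism. The rest follows from Serre duality, the acyclicity
of $(\Sym^3\sF)(-1)$, and Proposition \ref{prop:n}.
\end{proof}

\para{3-4}{The curve of quadruple points}
We shall use the following estimate.

\smallskip\noindent
$(*)$ {\it If an ideal of a smooth threefold has colength $l$, then its square
has colength at least $4\min(l,6)$.}
\smallskip

\noindent
Indeed, we may enlarge the ideal so that $l\leq6$. Schemes of length at most
seven are smoothable \cite{CEVV}, so $(*)$ follows by semicontinuity. We also
note that, near a point of corank three, $\wedge^3\sF\cong\sO/J$, $I\subset J^2$
and $a\in J^3$.

\begin{proposition}\label{prop:cone}
If the matrix $A$ vanishes at some point, then $n=-5$ or $n\geq2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:C}, the zero locus of $A$ is a line or a point.

{\it The case of a line $\ell$.} Here $A$ involves three variables, so
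$I=I_\ell^4$. By Lemma \ref{lem:id}(3), $M$ vanishes on $\ell$. Hence
$u\in I_\ell R'$ and $\Sigma\subset V(I_\ell^3)$. If $Ab$ has entries in $I$, then
$b$ has entries in $I_\ell^3$, and $\tr gb\in I$. This shows $IR'\cap\rS=I$, that
is, $\sT=\sT'$. The sheaf $\sE$ surjects onto $\sO_\ell(-1)^{10}$, and
$V(I_\ell^3)$ is pure of degree $10$. So Lemma \ref{lem:dual} gives
$\sE=\sO_\ell(-1)^{10}$ and $\Sigma=V(I_\ell^3)$. Thus
$n=\chi(\sO_\Sigma)=-5$.

{\it The case of a point $o=[1:0:0:0:0]$.} Put $y_0=1$, and grade by the degree
in $y_1,\dots,y_4$. Again $M$ vanishes at $o$. Let $f^{(1)}$ and $g^{(1)}$ be the
linear parts of $f$ and $g$. The curve $C$ is the cone over a scheme
$C_0\subset\mP^3$ of length $20$, which imposes independent conditions on cubics
by (\ref{eq:joz}).

First we show that $g^{(1)}\neq0$ in $\sF$. Otherwise we may assume $g^{(1)}=0$.
Then (\ref{eq:syz}) gives $Ap_j(o)=f^{(1)}e_j$ and $Aq_j(o)=r_j(o)A$. The first
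equation forces $f^{(1)}=0$ and $p(o)=0$, since $A$ is not a linear form times a
constant matrix. The second defines an endomorphism of $\sF$, so $q_j(o)$ is a
scalar matrix. It is zero by the symmetry of $q_{ij}^k$. The fiber
$\varphi^{-1}(o)$ then has a five dimensional tangent space, which is impossible
in $Z$.

The annihilator of $g^{(1)}$ in $\sF$ is principal, because $\sF$ is pure of
codimension one. It is not generated by a linear form. Otherwise $A$ would have a
non-zero kernel vector of degree one on a plane in $\mP^3$. But off $C_0$ the
kernel of $A$ on that plane is a line bundle, whose square is identified with
$\sO(-4)$ by $A^\sharp$. So it is $\sO(-2)$, a contradiction.

If $b\in I_{\Sigma,o}$ has order at most two, then its initial form kills
$g^{(1)}$, since $bg\in I\sF$. So the Hilbert function $\theta$ of the tangent
cone of $\Sigma$ at $o$ satisfies $\theta(0)=1$, $\theta(1)=4$, $\theta(2)\geq9$.
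The scheme $\Sigma$ is supported on lines through $o$. Scaling about $o$ thus
degenerates it to the closure of its tangent cone, possibly with embedded points
at infinity. This cone lies over a subscheme of $C_0$ of length $d=\deg\Sigma$,
so $\theta(i)\geq d$ for $i\geq3$. Therefore
\[
n\geq\chi(\sO_\Sigma)\geq d+\textstyle\sum_{i\ge0}(\theta(i)-d)\geq14-2d .
\]

By Lemma \ref{lem:dual}, it remains to show that $\wedge^3\sF$ has length at most
six on $\mP^3$. If $A$ has no point of rank one on $\mP^3$, then $(*)$ gives the
bound five. There is at most one such point, since two of them would span a line
in $C_0$. At such a point $C_0$ has length at least $10$. So the other points
contribute at most two, by $(*)$. We show that the point itself contributes four.

View $A$ as a web of quadrics in $z_1,\dots,z_5$ containing $z_5^2$, and restrict
it to $z_5=0$. No other member restricts to a form of rank at most one, for the
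pencil joining it to $z_5^2$ would lie in $C_0$. So the restriction is a net
$\mathcal N$ containing no square. This net is the linear part of a local
$4\times4$ presentation of $\sF$. Thus $\wedge^3\sF$ has four generators. The
space $\mathfrak m(\wedge^3\sF)/\mathfrak m^2(\wedge^3\sF)$ is dual to the space of
symmetric tensors in $\mathcal N\otimes\langle z_1,\dots,z_4\rangle$, that is, of
cubics with all partial derivatives in $\mathcal N$.

A non-zero cubic of this kind depends on at most three variables. If it depends
on at most two, then $\mathcal N$ contains a square. If it depends on exactly
three, then $\mathcal N$ consists of forms in $z_1,z_2,z_3$, say. The members of
the web without the term $z_4z_5$ then contain a net of quadrics in four
variables, whose singular members give a curve in $C_0$. Both cases are
impossible, so $\mathfrak m(\wedge^3\sF)=0$.
\end{proof}

\begin{proposition}\label{prop:curve}
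Suppose that $A$ vanishes nowhere and $n\leq0$. Then $n=0$, and $\Sigma$ is a
linearly normal quintic spanning $\mP^4$. It is either a smooth elliptic curve or
a nodal cycle of rational curves. Moreover $I=I_\Sigma^2$, $A$ has rank two along
$\Sigma$, and $\sE$ is a line bundle of order two on $\Sigma$.
\end{proposition}

\begin{proof}
There are only finitely many points of rank one, since the secant lines of a curve
of such points would fill at least a surface in $C$. By $(*)$ applied to a general
hyperplane section, $\deg\Sigma\leq\deg V(J)\leq5$.

By Proposition \ref{prop:n} we can choose a pure subcurve
$\Sigma_0\subset\Sigma$ of least degree $d$ with $H^1(\sO_{\Sigma_0})\neq0$. By
minimality, every non-zero section of $\omega_{\Sigma_0}$ has zero annihilator.
Hence $H^0(\sO_{\Sigma_0})$ has no zero divisors, and equals $\mC$. Let $\mP^r$ be
the span of $\Sigma_0$. A general hyperplane section $\Xi$ then spans $\mP^{r-1}$.
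Castelnuovo's argument gives
\[
1\leq h^1(\sO_{\Sigma_0})\leq\textstyle\sum_{i\geq1}(d-h_\Xi(i)),
\]
where $h_\Xi$ is the Hilbert function of $\Xi$. If the second inequality is an
equality, then $\Sigma_0$ is ACM.

So either $r=2$ and $d\geq3$, or $(r,d)$ is $(3,4)$, $(3,5)$ or $(4,5)$. In the
cases $(3,4)$ and $(4,5)$, the curve is ACM with $\chi(\sO)=0$, and the injection
$\sO\to\omega$ is an isomorphism. So it is arithmetically Gorenstein. It is then,
respectively, an intersection of two quadrics, or the Pfaffian locus of a skew
$5\times5$ matrix of linear forms \cite{BE}.

At the generic points of $\Sigma_0$ we have $I\subset I_{\Sigma_0}^2$ and
$a\in I_{\Sigma_0}^3$. We use this to exclude the first three cases.
\begin{itemize}
\item If $r=2$, the quartics in $I$ vanish on the plane, against Lemma
\ref{lem:C}.
\item If $(r,d)=(3,5)$, two general quartics in $I$ meet properly in the plane of
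$\Xi$. Their intersection number along $\Xi$ is at least $4\cdot5>16$.
\item If $\Sigma_0=\{b_1=b_2=0\}\subset\mP^3$, then on this $\mP^3$ we have $a=0$
and $A^\sharp=b_1^2K_0+b_1b_2K_1+b_2^2K_2$ with constant matrices $K_i$. The ideal
$(b_1,b_2)^2$ has no linear syzygy, so $AK_i=0$. Hence $A^\sharp$ is a quartic
times a constant matrix on $\mP^3$, against Lemma \ref{lem:C}.
\end{itemize}
Thus $(r,d)=(4,5)$, and $\Sigma_0$ is the whole one dimensional part of $\Sigma$.
Now (\ref{eq:n}) gives $n=0$ and $\Sigma=\Sigma_0$.

The ideal $I$ is contained in the symbolic square of $I_\Sigma$. They are equal by
$(*)$, since $\deg C=20$. If the skew matrix vanished at a point, then $\Sigma$ and
$C$ would be cones. In that case $I$ would need $15$ generators at the vertex, and
$A$ would vanish there. So $\Sigma$ is a local complete intersection. Then
$I=I_\Sigma^2$ has six local generators, and $A$ has corank three at every point
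of $\Sigma$.

Since $J\subset I_\Sigma$, the sheaf $\sV=\sF|_\Sigma$ is locally free of rank
three. As $\deg V(J)\le5$, we have $\sE=(\wedge^3\sV)(-1)$. This is the
discriminant of the rank two form $A|_\Sigma$, so its square is trivial. It is not
trivial itself, because $H^1(\sE)=0$.

Hence $\Sigma$ is not simply connected, and the seminormalization of
$\Sigma_{\rm red}$ has $H^1(\sO)\neq0$. By minimality $\Sigma$ is reduced. Since
$\chi(\sO_\Sigma)=0$, it is seminormal. Being Gorenstein, it is nodal. Finally
$\omega_\Sigma$ is trivial, so $\Sigma$ is smooth or a cycle.
\end{proof}

\para{3-5}{Counting parameters}
Let $n=0$. By Proposition \ref{prop:cone}, Proposition \ref{prop:curve} applies.

\begin{lemma}\label{lem:par}
\begin{enumerate}[{\rm(1)}]
\item For a given $\Sigma\subset\mP^4$ there are finitely many $A$ up to
congruence. If $\Sigma$ is smooth, there is only one for each $\sE$.
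\item For a given $A$, the class of $g$ lies in a linear subspace of
$H^0(\sF(3))$ of dimension at most $25$.
\item For given $A$ and $g$, the quintic $f$ is unique up to a multiple of $a$,
and the resulting threefolds are deformation equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Sigma^\flat\to\Sigma$ be the double cover defined by $\sE$, with
involution $\iota$. On $\Sigma^\flat$ the quadric $A$ factors as
$\alpha\cdot\iota^*\alpha$. Here $\alpha$ consists of five sections generating a
line bundle $L^\flat$ with $\Nm L^\flat=\sO_\Sigma(1)$. They are independent
because $a\neq0$, so they form a basis of $H^0(L^\flat)$. Thus $L^\flat$
determines $A$ up to congruence. Since $\Nm$ is an isogeny on $\Pic^0$, there are
finitely many $L^\flat$. For smooth $\Sigma$ there are two. They are exchanged by
$\iota$, as their degree is odd, and so they give the same $A$.

(2) By Lemma \ref{lem:id}(3), $g\in H^0(I_\Sigma\sF(3))$. By Lemma \ref{lem:dual},
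$g$ is determined by its class in
\[
(I_\Sigma\sF/I_\Sigma^2\sF)(3)=(N^*_\Sigma\otimes\sV(3))/\sV^*(2).
\]
Here $\sV^*(2)$ is embedded by the linear part of $A$ along $\Sigma$. It is a
subbundle because $I=I_\Sigma^2$.

Since $\wedge^2\sF=\omega_C(-1)$ and $C=V(I_\Sigma^2)$, multiplication is a
perfect pairing
\[
N^*_\Sigma\otimes\wedge^2\sV\to I_\Sigma\cdot(\wedge^2\sF)=\sO_\Sigma(-1).
\]
So $N^*_\Sigma\cong\sV\otimes\sE(-2)$. By (\ref{eq:syz}), $g\wedge e_j=0$ in
$\wedge^2\sF$ for all $j$. Under the above identification, this says that $g$ is
killed by $\sV\otimes\sV\otimes\sE(1)\to\wedge^2\sV\otimes\sE(1)$. Hence its class
is a section of
\[
\sG=(\Sym^2\sV\otimes\sE(1))/\sV^*(2).
\]
This bundle has degree $50-25=25$. It is a quotient of $\sE(1)^{15}$, so
$H^1(\sG)=0$ and $h^0(\sG)=25$.

(3) If $f$ and $f'$ both satisfy (\ref{eq:ring}), then $(f-f')I\subset aR'$. The
ideal $aR'$ is unmixed of height two and $I$ has height three. So $f-f'\in aR'$,
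and by degree $f-f'\in\mC a$.

Conversely, (\ref{eq:ring}) persists when we replace $f$ by $f+\lambda a$ and $p$
by $p+\lambda A^\sharp$. The cokernel of the new matrix $M_\lambda$ is therefore a
subring of $(\rS/\det M_\lambda)[1/a]$. These rings form a flat family over the
$\lambda$-line, and its smooth fibers are parametrized by a connected open set.
\end{proof}

\begin{proposition}\label{prop:one}
Any two threefolds $Z$ with $n=0$ and $\varphi$ birational are deformation
equivalent.
\end{proposition}

\begin{proof}
By the Bogomolov-Tian-Todorov theorem, $Z$ has a smooth deformation space of
dimension $h^{2,1}=26$. The bundle $H$ and its sections extend, and $\varphi$
remains a birational morphism. A decic determines its normalization. So each
deformation class gives a family of decics of dimension $26+24=50$.

By Lemma \ref{lem:par}, the decics with a given $A$ depend on at most $25$
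parameters, since $(g,f)$ and $(\mu g,\mu^2f)$ give the same decic. The singular
curves $\Sigma$ form finitely many $PGL_5$-orbits. So they account for at most
$24+25=49$ parameters. We may therefore restrict to smooth $\Sigma$.

Elliptic quintics in $\mP^4$ with a line bundle of order two form an irreducible
family of dimension $25$. By Lemma \ref{lem:par}(1), the matrices $A$ lie in an
irreducible variety of dimension $50$. By (2), the pairs $(A,[g])$ lie in a family
of linear spaces of dimension at most $25$ over it. The total space has dimension
at most $75$, and has at most one component of that dimension.

Congruence and the scaling of $g$ preserve the decic. Their orbits have dimension
$26$, because $[g]\neq0$ and $\sF$ has only scalar endomorphisms. Each pair gives
only a pencil of decics. So each deformation class gives a constructible set of
pairs of dimension at least $50+26-1=75$. Any two such sets meet, and we conclude
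by Lemma \ref{lem:par}(3).
\end{proof}

\para{3-6}{The classification}
A double quintic symmetroid has $e=-50$ \cite[Theorem 3.14]{HT1}, and the regular
systems form an irreducible family. Lemma \ref{lem:deg}, Propositions
\ref{prop:double}, \ref{prop:cone}, \ref{prop:curve}, \ref{prop:one} and Theorem
\ref{thm:exist} now give:

\begin{theorem}\label{thm:class}
Let $Z$ be a Calabi-Yau threefold of Picard number one, with an ample divisor $H$
such that $H^3=10$, $c_2.H=40$ and $|H|$ is base point free. Then $e(Z)\geq-50$ or
$e(Z)=-60$. If $e(Z)=-50$, exactly one of the following holds, and both cases
occur.
\begin{enumerate}[{\rm(1)}]
\item $|H|$ has degree two, and $Z$ is isomorphic to the double quintic symmetroid
of a regular system of quadrics.
\item $|H|$ is birational, and $Z$ is deformation equivalent to the threefold $Y'$
of Theorem \ref{thm:exist}.
\end{enumerate}
The threefolds in each case lie in a single deformation class.
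\end{theorem}

\section{{\bf Consequences and discussions}}

\para{4-1}{Characterizations of the double quintic symmetroid}
The two classes of Theorem \ref{thm:class} are distinguished by their topology.

\begin{corollary}\label{cor:br}
$Y$ and $Y'$ are not homotopy equivalent. Hence the Calabi-Yau threefolds with the
invariants {\rm(\ref{eq:inv})} and with $|H|$ base point free form exactly two
deformation classes. For such a threefold $Z$ the following are equivalent:
\begin{enumerate}[{\rm(i)}]
\item $Z$ is a double quintic symmetroid;
\item $\Br(Z)\neq0$;
\item $Z$ is derived equivalent to a Reye congruence.
\end{enumerate}
\end{corollary}

\begin{proof}
For a Calabi-Yau threefold, $\Br$ is the torsion subgroup of $H^3(\,\cdot\,,\mZ)$,
and the product $|H_1(\,\cdot\,,\mZ)|\cdot|\Br|$ is a derived invariant \cite{Ad}.
A Reye congruence $X$ has $H_1(X,\mZ)=\mZ_2$. The threefold $Y$ is simply
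connected and derived equivalent to $X$ \cite{HT2}, so it satisfies (ii) and
(iii). For any deformation of $Y'$ the product is $1$ by Theorem \ref{thm:exist}.
So such a deformation satisfies neither.
\end{proof}

\para{4-2}{Discussions}
The numbers (\ref{eq:inv}), which were read from the monodromy of the
Picard-Fuchs equation in \cite{HT1}, do not determine the Fourier-Mukai partner of
the Reye congruence. The threefold $Y'$ satisfies Conjecture 1 of \cite{HT1} but
not Conjecture 2. By Corollary \ref{cor:br}, when $|H|$ is base point free the
only missing datum is the torsion in $H^3$.

Two questions are left open. We do not know whether (\ref{eq:inv}) has a solution
for which $|H|$ has base points on every deformation. Any third deformation class
would have to be of this kind. We also have not decided which of the other Euler
numbers allowed by Theorem \ref{thm:class} occur.

\end{document}
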